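# A short proof of the Klyachko–Menshova theorem on ADD and XOR

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klyachko and Menshova characterized the functions expressible by addition modulo $2^n$ and bitwise addition modulo 2. We give a short, self-contained proof, based on the half-adder identity and one induction that splits a monomial in two. The same proof gives their theorem on equivalence with a nilpotent ring. As a supplement, we give an explicit basis of nine identities for the two additions.

## 1. The theorem and previous work

Let $q=2^n$ with $n\ge1$. On $\mathbb Z_q$, write $+$ for addition modulo $q$, $\oplus$ for bitwise XOR, and $\wedge$ for bitwise AND. The $i$th bit of $x$ is $x_i$, and $x_i=0$ for $i<0$. Doubling shifts the bits, so it distributes over $\oplus$ and $\wedge$. Following [KM], put
$$x\circ y=2(x\wedge y)=2x\wedge 2y .$$
This operation is commutative and distributes over $\oplus$. A function is *expressible* by given operations if it can be built from its variables using those operations.

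A *monomial* is an expression
$$m=2^{l_1}z^{(1)}\wedge\dots\wedge 2^{l_r}z^{(r)}\qquad(r\ge1),$$
where the $l_j$ are nonnegative integers and the $z^{(j)}$ are variables. Repetitions are allowed. Its *weight* is $w(m)=2^{-l_1}+\dots+2^{-l_r}$.

**Theorem 1** (Klyachko–Menshova). *For $f:\mathbb Z_q^k\to\mathbb Z_q$, $k\ge1$, the following are equivalent.*

* **(a)** *$f$ is expressible by $+$ and $\oplus$.*
* **(b)** *$f$ is expressible by $\circ$ and $\oplus$.*
* **(c)** *$f$ is a $\oplus$-sum of monomials of weight at most $1$.*
* **(d)** *There is a multilinear (Zhegalkin) polynomial $g$ over $\mathbb F_2$, independent of $i$ and without constant term, such that*
$$f(x,y,\dots)_i=g(x_i,y_i,\dots;\,x_{i-1},y_{i-1},\dots;\,\dots)\qquad(0\le i<n),$$
*and every term of $g$ has weight at most $1$. Here $x_{i-l},y_{i-l},\dots$ have weight $2^{-l}$, and the weight of a term is the sum of the weights of its variables.*

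The equivalence (a)⇔(d) is the main theorem of [KM] (Theorem 1 there), and (a)⇔(c) is its reformulation (Theorem 1′). The equivalence (a)⇔(b) is the substance of their Theorem 3.

**The previous proof.** The only earlier proof I know is that of [KM]. It works with the carry word $[x,y]=x\oplus y\oplus(x+y)$. For necessity, it expands the bits of $x+y$ using the carry recurrence. For sufficiency, it introduces iterated brackets with their complexity and depth, and proves three lemmas to show that long brackets vanish. It then strengthens the claim to conjunctions of shifted brackets and pads these to weight exactly 1. Finally it rules out a counterexample having minimal length and, subject to that, maximal complexity. The equivalence (a)⇔(b) is deduced afterwards, with one more lemma.

**What is new.** We prove (a)⇔(b) first. The point is to compare $x+y$ with $x\oplus y$ by subtraction instead of XOR. Their difference is exactly $x\circ y$, which, unlike the carry word, is bilinear. The weight condition then becomes Kraft's inequality for a binary tree of $\circ$-products, and no correction terms arise. None of the apparatus just listed is needed.

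The ingredients are classical: the half-adder identity [HAK, Item 23], addition by repeated carrying [BGN], and the dyadic splitting behind Kraft's inequality [Kr]. Each is proved where it is used.

Section 2 is the entire proof of Theorem 1. Section 3 recovers the other two theorems of [KM]. Section 4 gives an explicit basis of identities, which [KM] did not provide.

## 2. Proof of Theorem 1

**(a)⇔(b).** For bits $\alpha,\beta$ we have $\alpha+\beta=(\alpha\oplus\beta)+2\alpha\beta$ as integers. Summing over the bit positions, with coefficients $2^i$, gives
$$x+y=(x\oplus y)+(x\circ y).\tag{1}$$
Hence $x\circ y=x+y+(q-1)(x\oplus y)$ is expressible by $+$ and $\oplus$.

Conversely, start from the pair $(x,y)$ and repeat the step $(u,v)\mapsto(u\oplus v,\;u\circ v)$. By (1), the sum of the pair is preserved. If the lowest $j$ bits of $v$ vanish, so do the lowest $j+1$ bits of $u\circ v$. After $n$ steps the pair is therefore $(x+y,\,0)$, so $+$ is expressible by $\circ$ and $\oplus$.

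**(b)⇒(c).** A variable is a monomial of weight 1. If $a$ and $b$ are monomials, then $a\circ b=2a\wedge2b$ is a monomial of weight $\frac12(w(a)+w(b))$. Since $\circ$ distributes over $\oplus$, the functions in (c) are closed under both operations.

**(c)⇒(b).** The empty sum is $x\oplus x$, so it suffices to express a monomial $m$ of weight at most 1 by $\circ$. We use induction on its largest exponent $l_j$.

If some exponent is 0, the weight bound forces $m$ to be a single variable. Otherwise, lowering every exponent by one gives $m=2m'$ with $w(m')\le2$. If $w(m')\le1$, then $m=m'\circ m'$, and induction applies to $m'$.

If $w(m')>1$, order the factors of $m'$ by nonincreasing weight. Write $m'=a\wedge b$, where $a$ is the longest initial segment of weight at most 1. Both parts are nonempty. Let $\varepsilon$ be the weight of the first factor of $b$. The weights of the factors are nonincreasing powers of two, so $w(a)$ and $1$ are both integer multiples of $\varepsilon$. Since $w(a)\le1<w(a)+\varepsilon$, we get $w(a)=1$, and hence $w(b)\le1$. Now $m=a\circ b$, and induction applies to $a$ and $b$.

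**(c)⇔(d).** This is a change of notation. The $i$th bit of the monomial $\bigwedge_j2^{l_j}z^{(j)}$ is the product $\prod_j z^{(j)}_{i-l_j}$, which has the same weight. Deleting repeated factors preserves the function and does not increase the weight. ∎

**Example.** The polynomial $g=x_i\oplus x_{i-1}x_{i-2}$ of [KM, Example 1] gives, for every $n$,
$$f(x)=x\oplus(2x\wedge4x)=x\oplus\bigl(x\circ(x\circ x)\bigr)=x\oplus\bigl(3x-(x\oplus2x)\bigr).$$

## 3. Nilpotency and finite bases

For completeness we derive Theorems 2 and 3 of [KM]. We include the standard finite basis argument for nilpotent rings, whose conclusion [KM] quotes. Put $A=(\mathbb Z_q,+,\oplus)$ and $R=(\mathbb Z_q,\oplus,\circ)$. Rings need not be associative or unital. From now on, subscripts number variables unless bits are mentioned.

**Corollary 2.** *The algebra $A$ is rationally equivalent to $R$ (they have the same expressible functions), and $R$ is a nilpotent commutative ring. Every algebra satisfying all identities of $A$ has a finite basis of identities.*

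**Proof.** Rational equivalence is (a)⇔(b).

View a $\circ$-product $t$ of variables as a binary tree with labelled leaves. Its *support* $S(t)$ is the set of pairs $(z,l)$ such that $z$ labels a leaf at depth $l$. By induction on $t$, in $R$ we have
$$t=\bigwedge_{(z,l)\in S(t)}2^lz.\tag{2}$$
So products of depth at least $n$ vanish. A product of smaller depth has at most $q/2$ leaves, so $R$ is nilpotent.

Writing $0$ for $x\oplus x$, we see that $R$ satisfies the following set $\Sigma$ of six identities:
$$x\oplus y=y\oplus x,\qquad (x\oplus y)\oplus z=x\oplus(y\oplus z),\qquad x\oplus(y\oplus y)=x,$$
$$x\circ y=y\circ x,\qquad x\circ(y\oplus z)=(x\circ y)\oplus(x\circ z),$$
$$(\cdots((x\circ y_1)\circ y_2)\cdots)\circ y_n=0.$$
Up to commutativity, every product of depth at least $n$ is a substitution instance of the last left-hand side. Thus, modulo $\Sigma$, every identity has the form $p=0$, where $p$ is a sum of distinct products of depth less than $n$.

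Suppose $p=0$ holds in a ring satisfying $\Sigma$. Write $p=\bigoplus_Yp_Y$, where $p_Y$ collects the products whose set of variables is exactly $Y$. Setting the variables outside $Y$ to zero and inducting on $|Y|$ shows that each $p_Y=0$ holds in that ring. Only sets with $|Y|\le q/2$ occur, so up to renaming variables there are finitely many possible identities $p_Y=0$. Those that hold in the ring, together with $\Sigma$, form a finite basis for it.

Finally, let $B$ satisfy all identities of $A$, and read $x\circ y$ as an abbreviation for $x+y+(q-1)(x\oplus y)$. Then $B$ satisfies $\Sigma$ and
$$x+y=\sigma_n(x,y),\tag{3}$$
where $\sigma_n$ is the $(\circ,\oplus)$-term produced by the $n$ carrying steps in Section 2. Identity (3) rewrites every term as a $(\circ,\oplus)$-term. So (3), together with any basis for the ring $(B,\oplus,\circ)$, is a basis for $B$. ∎

## 4. Supplement: an explicit basis

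Klyachko and Menshova ask which identities connect $+$ and $\oplus$, and note that they give no explicit answer. Their basis consists of the operation tables of the free algebra of rank $q$. The following basis uses only $\max(4,n+1)$ variables. We write $\circ$ as juxtaposition.

**Theorem 3.** *The identities of $R$ follow from $\Sigma$ and*
$$(xy)(zu)=(xz)(yu),\tag{4}$$
$$(xx)(yz)=(xy)(yz).\tag{5}$$
*Consequently, with $\circ$ read as the abbreviation above, the nine identities $\Sigma$, (3), (4), (5) form a basis for $A$.*

**Proof.** Identities (4) and (5) hold in $R$ by (2). Steps 1–3 show that, together with commutativity, they identify any two products with the same support. Step 1 belongs to the theory of commutative medial groupoids (cf. [JK]).

*Step 1: any two subtrees rooted at the same depth $d$ can be interchanged.* For $d=1$ this is commutativity. Let $d\ge2$. If both subtrees lie in the same half of the product, use induction on $d$. Otherwise, up to commutativity, the product is $(ab)(ce)$ with one subtree in $a$ and the other in $c$. Pass to $(ac)(be)$ by (4), interchange the subtrees inside $ac$ by induction, and undo the rearrangement.

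*Step 2: the leaves at the greatest depth $L$ can be relabelled in any way that preserves their set of labels.* By Step 1 these labels can be permuted. It therefore suffices to change one copy of a repeated label $x$ into another label $y$ that already occurs at depth $L$. In this situation there are at least three leaves at depth $L$, hence at least two sibling pairs. By Step 1, make the parents of two such pairs siblings. Then permute the labels at depth $L$ so that the resulting subtree reads $(xx)(yz)$. Apply (5) and move the parents back.

*Step 3: products with the same support are equal.* Use induction on their common depth $L$, the case $L=0$ being trivial. Let $X$ be their common set of labels at depth $L$. Cover $X$ by $s=\lceil|X|/2\rceil$ pairs $(x_j,y_j)\in X^2$.

Each tree has at least $s$ sibling pairs at depth $L$. By Step 2, relabel both trees so that each such pair reads $x_jy_j$ for some $j$, and every $j$ occurs in each tree. Replace these bottom subtrees $x_jy_j$ by new variables $v_j$. The resulting products have the same support and depth $L-1$, so they are equal by induction. Substitute $x_jy_j$ back for $v_j$.

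*Step 4: completeness.* Let $p=0$ be an identity of $R$. Using $\Sigma$ and Step 3, reduce $p$ to a sum of products of depth less than $n$ with pairwise distinct supports. By (2), bit $n-1$ of such a product $t$ is the product of bits
$$\prod_{(z,l)\in S(t)}z_{n-1-l}.$$
Distinct supports give distinct squarefree products of independent bits, and these are linearly independent functions over $\mathbb F_2$. So the reduced sum is empty, and $p=0$ follows from the stated identities.

The assertion about $A$ follows from the last paragraph of Section 3. ∎
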